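\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Dense orbits of infinite Newtonian systems]{Generic dense orbits for infinite\\ Newtonian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinitely many particles in $\R^d$, $d\ge2$, that move by Newton's equations with a smooth radial pair potential of finite range. For every non-zero potential and every density, we prove that the evolution has a dense orbit in the space of centrally symmetric, translation-invariant laws of that density, with the weak topology. The laws with a dense orbit are in fact generic in the sense of Baire. This is a form of the quasi-ergodic hypothesis for the infinite system, with the energy left unconstrained. For non-negative potentials and under a bound on the energy density, we show that the generic evolution is recurrent and does not converge. In both settings the dynamics is generically well posed, in every dimension $d\ge2$. The proof steers a periodic configuration with sparse beams of fast particles, which a symmetry keeps on straight lines.
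\end{abstract}

\maketitle

\section{Introduction}

We consider infinitely many identical particles in $\R^d$, $d\ge2$, obeying Newton's equations
\begin{equation}\label{eq:newton}
\dot q_i=v_i,\qquad \dot v_i=-\sum_j\nabla\varphi(q_i-q_j),
\end{equation}
where $\varphi$ is a smooth radial potential of finite range. A state of the system is a translation-invariant probability law for the positions and velocities, and \eqref{eq:newton} moves it along a curve in the space of states. We ask whether this curve converges and, more generally, which states it can approach.

This is the problem of the approach to equilibrium; see \cite{DSS89,Sim84,Spo91}. Convergence has been proved for solvable systems started from mixing laws, such as the ideal gas, hard rods and harmonic crystals \cite{DSS89,DKS03}. For interacting systems of the form \eqref{eq:newton} it is open. Even the construction of the non-equilibrium dynamics is delicate. It was achieved, for data with controlled growth of the local energy or velocities, in one, two and three dimensions in \cite{Lan68,FD77,CMP00}.

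For finitely many particles, the quasi-ergodic hypothesis asks for an orbit that is dense in the energy surface. It holds for generic volume-preserving homeomorphisms \cite{OU41}, and for hard balls on a torus with connected configuration space \cite{Sim13}. For smooth Hamiltonians it can fail robustly \cite{Yoc92}, and no general method proves it for a prescribed potential. To our knowledge, no dense orbit was known for the infinite system \eqref{eq:newton} with any potential.

We show that dense orbits exist, and are generic, for \emph{every} non-zero potential. Among the centrally symmetric translation-invariant laws of a given density, a generic one evolves so as to come arbitrarily close to all the others at arbitrarily late times (Theorem~\ref{thm:main}). Thus a single evolution visits fluids at all temperatures and crystals at rest, each infinitely often. No hyperbolicity, genericity of $\varphi$ or smallness of the density is assumed. Among the laws with a given bound on the energy density, we prove that the generic evolution returns to its initial state and does not converge (Theorem~\ref{thm:energy}).

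Two limitations should be stated. First, the weak topology does not see energy carried by a vanishing fraction of the particles, and the generic law in Theorem~\ref{thm:main} has infinite energy density. We do not prove the existence of dense orbits at fixed energy. Second, our results say nothing about the regular, rapidly mixing initial laws for which convergence is conjectured.

The main step is to add two particles per period cell to a periodic configuration, in such a way that it evolves to a prescribed target. The added particles form fast beams, which act on the others as an external potential. Central symmetry cancels the mean force on the beams, so they stay straight. Beams of different speeds with slowly modulated densities produce any time dependence of small $H^1$ norm, simultaneously in most of space. Poincar\'e recurrence shows that controls this small are sufficient.

The passage from such an approximation by sparse periodic modifications to a generic statement is the Baire argument of K\"oppl and Steenbeck \cite{KS26} for Glauber dynamics; for generic properties of point processes see also \cite{Bjo26}. Generic well-posedness through stability near regular solutions follows Lions \cite{Lio98} and Galeati \cite{Gal26}, and our stability estimate is of the type introduced by Dobrushin \cite{Dob79}. The use of recurrence to undo a drift is due to Lobry and Bonnard \cite{Lob74,Bon81}. Fast particles appear as a means of control in Glass's work on the Vlasov--Poisson system \cite{Gla03}.

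\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} contains the definitions and the results. Section~\ref{sec:strategy} derives the results from a control lemma, an averaging lemma and a well-posedness statement. The two lemmas are proved in Section~\ref{sec:lemmas}, and well-posedness in Section~\ref{sec:wp}.

\section{Setting and main results}\label{sec:setting}

Fix $d\ge2$, a density $\rho>0$ and a radial function $\varphi\in C^\infty(\R^d)$ that is not identically zero. By scaling, we assume that $\varphi$ vanishes outside the unit ball. Since $\nabla\varphi(0)=0$, the term $j=i$ in \eqref{eq:newton} is harmless.

A \emph{configuration} is a counting measure $\omega$ on $\R^d\times\R^d$ that is finite on $B\times\R^d$ for every bounded $B$. A \emph{test function} is a bounded Lipschitz function $f(q,v)\ge0$ that vanishes for $q$ outside a bounded set. The maps $\omega\mapsto\omega(f)$ generate a Polish topology on configurations. The weak topology on their laws is generated by the Laplace functionals
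\[
\nu[f]\coloneqq\int\e^{-\omega(f)}\,\nu(\mathrm d\omega);
\]
see \cite[Chapter~4]{Kal17}.

Let $\mathcal P_\rho$ be the set of translation-invariant laws with $\rho$ particles per unit volume on average. This intensity is lower semicontinuous, so $\mathcal P_\rho$ is a $G_\delta$ subset of a Polish space and is itself Polish. Let $\mathcal S_\rho\subset\mathcal P_\rho$ be the closed set of \emph{symmetric} laws, those invariant under $(q,v)\mapsto(-q,-v)$.

A \emph{solution} with initial law $\nu$ is a random countable family of paths $q_i\in C^1([0,\infty);\R^d)$, translation invariant in law, with the following two properties. Its configuration at time zero has law $\nu$. Almost surely \eqref{eq:newton} holds in integrated form, with absolutely convergent sums and integrals. We call $\nu$ \emph{well posed} if a solution exists and is unique in law. We then write $\nu_t$ for the law of the configuration at time $t$. A \emph{limit point} of $(\nu_t)$ is a weak limit of $\nu_{t_k}$ along a sequence $t_k\to\infty$.

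\begin{theorem}\label{thm:main}
There is a dense $G_\delta$ subset of $\mathcal S_\rho$ whose elements $\nu$ are spatially ergodic and well posed, and are such that every element of $\mathcal S_\rho$ is a limit point of $(\nu_t)$.
\end{theorem}

The hypothesis $\varphi\not\equiv0$ is necessary, because the ideal gas preserves its velocity distribution.

A configuration $\omega$ is \emph{periodic} if it is invariant under a lattice of rectangular translations. Its evolution $\omega_t$ is then given by an ordinary differential equation on a torus. The \emph{periodic law} $\nu^\omega$ is the law of a uniformly random translate of $\omega$. The next result excludes any weakly continuous conserved quantity or $H$-functional.

\begin{corollary}\label{cor:H}
Let $H\colon\mathcal S_\rho\to\R$ be continuous. If $t\mapsto H(\nu^{\omega_t})$ is non-increasing for every symmetric periodic configuration $\omega$ of density $\rho$, then $H$ is constant.
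\end{corollary}

For $\varphi\ge0$, the energy density
\[
E(\nu)\coloneqq\int\sum_{i\colon q_i\in[0,1)^d}\Big(\tfrac12|v_i|^2+\tfrac12\sum_{j\ne i}\varphi(q_i-q_j)\Big)\,\nu(\mathrm d\omega)
\]
is affine and lower semicontinuous on $\mathcal P_\rho$. Hence $\mathcal P_{\rho,e}\coloneqq\{\nu\in\mathcal P_\rho\colon E(\nu)\le e\}$ is closed. The following theorem needs no symmetry.

\begin{theorem}\label{thm:energy}
Let $\varphi\ge0$ and $e>\inf_{\mathcal P_\rho}E$. There is a dense $G_\delta$ subset of $\mathcal P_{\rho,e}$ whose elements $\nu$ are well posed and satisfy $\nu_t\in\mathcal P_{\rho,e}$ for all $t$, and are such that $\nu$ is a limit point of $(\nu_t)$ but not the only one. In particular, the laws whose evolution converges are meagre in $\mathcal P_{\rho,e}$.
\end{theorem}

\section{Proof strategy and proof of the main results}\label{sec:strategy}

\subsection{Reduction via Baire's theorem}
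Theorem~\ref{thm:main} rests on two propositions. The first is proved in Section~\ref{sec:wp}, the second in Section~\ref{sec:beams}.

\begin{proposition}\label{prop:wp}
There is a $G_\delta$ set $\mathcal D\subset\mathcal P_\rho$ that contains all periodic laws of density $\rho$ and consists of well posed laws. For every $t\ge0$, the map $\nu\mapsto\nu_t$ is continuous from $\mathcal D$ to $\mathcal P_\rho$. For $\nu=\nu^\omega$ we have $\nu_t=\nu^{\omega_t}$.
\end{proposition}

\begin{proposition}\label{prop:transit}
Let $\mathcal U,\mathcal V\subset\mathcal S_\rho$ be open and non-empty, and let $T_0>0$. There are a symmetric periodic configuration $\omega$ of density $\rho$ and a time $T>T_0$ with $\nu^\omega\in\mathcal U$ and $\nu^{\omega_T}\in\mathcal V$.
\end{proposition}

Corollary~\ref{cor:H} follows by taking $\mathcal U=\{H<m\}$ and $\mathcal V=\{H>m\}$ for a level $m$ strictly between two values of $H$.

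\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:transit}, periodic laws are dense in $\mathcal S_\rho$. So $\mathcal D\cap\mathcal S_\rho$ is a dense $G_\delta$ subset of $\mathcal S_\rho$. For $\nu$ in this set, uniqueness gives $\nu_t\in\mathcal S_\rho$. Let $\mathcal V$ run through a countable base of non-empty open subsets of $\mathcal S_\rho$, and let $n\in\mathbb N$. The sets
\[
\{\nu\in\mathcal D\cap\mathcal S_\rho\colon\nu_t\in\mathcal V\text{ for some }t>n\}
\]
are relatively open by Proposition~\ref{prop:wp} and dense by Proposition~\ref{prop:transit}. Their intersection is a dense $G_\delta$ set, and its elements have every symmetric law as a limit point.

A law is spatially ergodic exactly when, for each $f$ in a countable determining class, the variances of the averages of $\e^{-\omega(f)}$ over translations in cubes have infimum zero. This is a $G_\delta$ condition, and periodic laws satisfy it. Intersecting the two dense $G_\delta$ sets finishes the proof.
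\end{proof}

\subsection{Periodic approximation}
Let $\omega,\omega'$ be periodic under a common lattice. Give a periodic partial matching of their particles the cost $1\wedge|(q,v)-(q',v')|$ for each pair and $1$ for each unmatched particle. Let $\bar d(\omega,\omega')$ be the least cost per unit volume. Using $|\e^{-a}-\e^{-b}|\le|a-b|$ for $a,b\ge0$ and integrating over translations, we get
\begin{equation}\label{eq:dbar}
\big|\nu^\omega[f]-\nu^{\omega'}[f]\big|\le C_f\,\bar d(\omega,\omega')
\end{equation}
for every test function $f$.

Write $\mathbb T_L=\R^d/L\Z^d$ and $X=(\mathbb T_L\times\R^d)^N$. For $z=(q,v)\in X$, let $\omega^z$ be the symmetric configuration with the particles $(a\pm q_i,\pm v_i)$, where $a\in L\Z^d$ and $1\le i\le N$.

\begin{lemma}\label{lem:patch}
Let $\nu\in\mathcal P_\rho$, let $F$ be a finite set of test functions, and let $\eta>0$.
\begin{enumerate}[label=(\alph*)]
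\item Suppose that $\nu$ is symmetric. For all large $N$, with $L$ defined by $\rho L^d=2N+2$, there is $z\in X$ with $|\nu^{\omega^z}[f]-\nu[f]|<\eta$ for $f\in F$.
\item Suppose that $\varphi\ge0$ and $E(\nu)<e$. There is a periodic $\omega$ of density $\rho$, with at least two particles per cell, such that $E(\nu^\omega)<e$ and $|\nu^\omega[f]-\nu[f]|<\eta$ for $f\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $\ell$. Pack $\mathbb T_L$ with a grid of cubes of side $\ell$, separated by corridors of width $3$. Fill the cubes with restrictions of independent samples of $\nu$. In case (a), do this only in the half $0<x_1<L/2$ and add the mirror image, whose cubes also carry samples of $\nu$. In case (b), take $\rho L^d$ to be an integer.

Outside a proportion $O(1/\ell)+O(\ell/L)$ of the translations, a test function in $F$ sees a single cube. By the law of large numbers, for large $L$ there is a realisation whose Laplace functionals are within $O(1/\ell)$ of $\nu[f]$ and whose density is within $O(1/\ell)$ of $\rho$. In case (b) we may also require that its energy density is at most $E(\nu)+1/\ell$, because $\varphi\ge0$.

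Now add or delete $O(L^d/\ell)$ particles to reach the required number, in symmetric pairs in case (a). By \eqref{eq:dbar}, this changes the functionals by $O(1/\ell)$. In case (b), deleting particles lowers the energy. Added particles are put at rest and spread evenly over the middle planes of the corridors, which raises the energy density by $O(1/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Laws with $E<e$ are dense in $\mathcal P_{\rho,e}$, by convex combination. By Lemma~\ref{lem:patch}(b), every non-empty open subset of $\mathcal P_{\rho,e}$ therefore contains the laws $\nu^\omega$ for all $\omega$ in a non-empty open set of configurations on some torus. The flow on this torus preserves Lebesgue measure and has compact energy sublevel sets. So we can choose $\omega$ recurrent and with two different velocities.

Then $t\mapsto\nu^{\omega_t}$ is not constant. Otherwise each $\omega_t$ would be a translate of $\omega$. The differences $q_i(t)-q_j(t)$ would then range over a finite subset of the torus, hence be constant, and all velocities would agree.

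Enumerate the non-negative rationals as $r_1=0,r_2,\dots$, and fix a metric on $\mathcal P_\rho$. In the dense $G_\delta$ set $\mathcal D\cap\mathcal P_{\rho,e}$, consider the conditions
\begin{enumerate}[label=(\roman*)]
\item $\nu_{r_k}\ne\nu$ for some $k$;
\item for some $t>n$, the laws $\nu_{t+r_k}$ and $\nu_{r_k}$ are at distance less than $1/n$ for all $k\le n$.
\end{enumerate}
They are open by Proposition~\ref{prop:wp}, and the periodic laws just chosen satisfy them for every $n$. So they all hold on a dense $G_\delta$ set. On this set every $\nu_{r_k}$ is a limit point, and at least two of these laws differ. Finally, periodic solutions conserve $E$, so $\nu_t\in\mathcal P_{\rho,e}$ by continuity and closedness.
\end{proof}

\subsection{The beam construction}\label{sec:beams}
Let $L\ge7$, and let $\Phi(x)=\sum_{a\in L\Z^d}\varphi(x+a)$. For a \emph{direction} $u\in\{1\}\times\Z^{d-1}$, the potential of a line of particles through the origin is
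\[
\psi_u(x)\coloneqq\int_0^L\Phi(x-yu)\dd y .
\]
This function is even and $L$-periodic. For $q\in\mathbb T_L^N$ put
\[
U(q)\coloneqq\tfrac12\sum_{i,j}\big(\Phi(q_i-q_j)+\Phi(q_i+q_j)\big),\qquad\Psi_u(q)\coloneqq\sum_i\psi_u(q_i).
\]
Given a finite set $J$ of directions and strengths $g_u(t)$, the \emph{cell equation} on $X$ is
\begin{equation}\label{eq:cell}
\dot q=v,\qquad\dot v=-\nabla U(q)-\sum_{u\in J}g_u(t)\nabla\Psi_u(q).
\end{equation}
It describes $\omega^z$ moving under \eqref{eq:newton} and the external potential $\sum_ug_u(t)\psi_u$. Arbitrarily small variations of the strengths are enough to steer it.

\begin{lemma}\label{lem:control}
Let $O,O'\subset X$ be open and non-empty. There is a finite non-empty set $J$ of directions with the following property. For all $\delta,c,T_0>0$, there are $T>T_0$ and $\alpha\in C_c^\infty((0,T);\R^J)$ with $\|\alpha\|_{H^1}\le c$ such that \eqref{eq:cell}, with $g_u=\delta+\alpha_u$, has a solution with $z(0)\in O$ and $z(T)\in O'$.
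\end{lemma}

We next produce the external potential by actual particles. A \emph{beam} is a triple $(u,\sigma,\kappa)$. Here $u\in J$, the \emph{speed} $\sigma$ is real and non-zero, and $\kappa\colon\R\to(0,\frac12)$ is $1$-periodic, real analytic and non-constant, with mean $\bar\kappa\in L^{-1}\mathbb Q$.

Fix finitely many beams. Let $W$ be a large multiple of $L$ such that all the numbers $W\bar\kappa$ are integers. Define points $y_l$, $l\in\Z$, by $\int_0^{y_l}\kappa(y/W)\dd y=l$. The \emph{model paths} of the beam are
\begin{equation}\label{eq:beam}
t\mapsto(y_l+\sigma Wt)\,u+\lambda,\qquad l\in\Z,\quad\lambda\in\Lambda\coloneqq\{0\}\times L\Z^{d-1}.
\end{equation}
They have density $\bar\kappa/L^{d-1}$, and they are at mutual distance more than $2$. Put
\begin{equation}\label{eq:g}
g_u(t,s)\coloneqq\sum_{\text{beams }(u,\sigma,\kappa)}\kappa(s-\sigma t).
\end{equation}
Fix $z\in X$. For each $s\in\R$, let $q(t;s)$ solve \eqref{eq:cell} with strengths $g_u(\cdot,s)$ and initial value $z$, lifted to $(\R^d)^N$. The model paths of the \emph{bulk} are
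\begin{equation}\label{eq:bulk}
t\mapsto a\pm q_i(t;a_1/W),\qquad a\in L\Z^d,\quad1\le i\le N.
\end{equation}
The family of all model paths is periodic under $W\Z\times L\Z^{d-1}$.

\begin{lemma}\label{lem:average}
Suppose that the speeds of the beams are pairwise distinct, and fix $T>0$. Consider the periodic solution of \eqref{eq:newton} with the same initial positions and velocities as the model paths \eqref{eq:beam} and \eqref{eq:bulk}. As $W\to\infty$, its positions and velocities differ from those of the model paths by $o(1)$, uniformly over all particles and all $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:transit}]
\emph{Step 1: The cell.} Pick $\nu\in\mathcal U$ and $\nu'\in\mathcal V$. Choose a finite set $F$ of test functions and $\eta>0$ such that $\mathcal U$ contains every $\mu\in\mathcal S_\rho$ with $\max_F|\mu[f]-\nu[f]|<4\eta$, and likewise for $\mathcal V$ and $\nu'$. Put $C=\max_FC_f$.

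Take $N$ large and $\rho L^d=2N+2$, so that $L\ge7$ and $2C/L^d<\eta$. By Lemma~\ref{lem:patch}(a) and \eqref{eq:dbar}, the set
\[
O\coloneqq\big\{z\in X\colon\max\nolimits_F|\nu^{\omega^z}[f]-\nu[f]|<\eta\big\}
\]
is open and non-empty. The same holds for the set $O'$ defined with $\nu'$. Let $J$ be given by Lemma~\ref{lem:control}, and put $\delta=2/(|J|L)$.

\emph{Step 2: The control.} Fix $\varepsilon\in(0,1)$ with $2C\rho\varepsilon<\eta$. Choose a smooth, even, $1$-periodic function $\chi$ with mean zero that equals $1$ outside an interval of length $\varepsilon$ in each period. Then
\[
\chi(s)=\sum_{h\ge1}\chi_h\cos(2\pi hs),\qquad\sum_h|\chi_h|<\infty .
\]
The $L^1$ norm of the Fourier transform $\hat\alpha_u$ is at most an absolute constant times $\|\alpha_u\|_{H^1}$. So Lemma~\ref{lem:control}, with $c$ small, gives $T>T_0$, a control $\alpha$ and a solution $z(t)$ with $z\coloneqq z(0)\in O$ and $z(T)\in O'$, such that
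\[
\frac1{2\pi}\|\hat\alpha_u\|_{L^1}\sum_h|\chi_h|<\frac\delta2\qquad(u\in J).
\]

\emph{Step 3: The beams.} Apply Fourier inversion to $\alpha_u$ and pass to Riemann sums. This shows that $\alpha_u(t)\chi(s)$ can be approximated arbitrarily well, uniformly on $[0,T]\times\R$, by non-empty finite sums
\[
b_u(t,s)=\sum_m2c_m\cos(2\pi h_ms)\cos(2\pi h_m\sigma_mt-\theta_m),\qquad h_m\ge1,\quad c_m>0,\quad\sum_m2c_m<\delta .
\]
After a small perturbation, the numbers $\pm\sigma_m$ are non-zero and pairwise distinct, also across different $u$. We take the approximation so good that, whenever $\chi(s)=1$, the solution of \eqref{eq:cell} from $z$ with strengths $\delta+b_u(\cdot,s)$ is within $\varepsilon$ of $z(T)$ at time $T$, as a lifted path.

Since $\delta L$ is rational, there are $\gamma_m>c_m$ in $L^{-1}\mathbb Q$ with $\sum_m2\gamma_m=\delta$. Put
\[
\kappa_m(s)=\gamma_m+c_m\cos(2\pi h_ms+\theta_m),
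\]
so that $0<\kappa_m<\delta<\frac12$. Use the beams $(u,\sigma_m,\kappa_m)$ together with their mirror images $(u,-\sigma_m,\kappa_m(-\,\cdot))$. Then \eqref{eq:g} gives $g_u=\delta+b_u$.

\emph{Step 4: Conclusion.} Let $\omega$ be the initial configuration of the model paths. It is periodic and symmetric. It consists of $\omega^z$ and of beam particles with total density $|J|\delta/L^{d-1}=2/L^d$. Hence it has density $\rho$, and $\bar d(\omega,\omega^z)\le2/L^d$. By \eqref{eq:dbar}, $\nu^\omega\in\mathcal U$.

The configuration $\omega_T$ is symmetric too. Match its bulk particle with label $(a,i,\pm)$ to the particle $a\pm q_i(T)$ of $\omega^{z(T)}$, where $q(T)$ is the lifted position of $z(T)$. If $\chi(a_1/W)=1$, the cost of this pair is at most $\varepsilon+o(1)$ as $W\to\infty$, by Step~3 and Lemma~\ref{lem:average}. The other labels form a proportion at most $\varepsilon+o(1)$. Therefore
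\[
\bar d(\omega_T,\omega^{z(T)})\le2\rho\varepsilon+2/L^d+o(1).
\]
Since $z(T)\in O'$, \eqref{eq:dbar} gives $\nu^{\omega_T}\in\mathcal V$ for large $W$.
\end{proof}

\section{Proof of the control and averaging lemmas}\label{sec:lemmas}

\subsection{The line potentials span all forces}
This is the only place where $\varphi\not\equiv0$ is used.

\begin{lemma}\label{lem:span}
For almost every $q\in\mathbb T_L^N$, the vectors $\nabla\Psi_u(q)$, $u\in\{1\}\times\Z^{d-1}$, span $(\R^d)^N$.
\end{lemma}

\begin{proof}
\emph{Step 1: Frequencies that dominate their multiples.} Let $\hat\varphi(r)=\int\varphi(x)\e^{-\ii rx_1}\dd x$. This is a non-zero even entire function of exponential type at most $1$, and it decays rapidly on $\R$. For $A\in\mathbb N$, let $r_A>0$ be a point where $|r^A\hat\varphi(r)|$ attains its maximum $M_A$. Since $\hat\varphi$ does not have compact support, $r_A\to\infty$.

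Bernstein's inequality states that an entire function of exponential type at most $1$ that is bounded by $M$ on $\R$ has derivative bounded by $M$ on $\R$ \cite[Chapter~11]{Boa54}. Hence $|r^A\hat\varphi(r)|\ge M_A/2$ for $|r-r_A|\le\frac12$. For such $r$ and large $A$,
\begin{equation}\label{eq:dominate}
\hat\varphi(r)\ne0,\qquad|\hat\varphi(mr)|\le2m^{-A}|\hat\varphi(r)|\quad(m\ge2).
\end{equation}
Because $2\pi/L\le1$, there are integers $K_A\to\infty$ such that the vectors
\[
k_{A,p}\coloneqq\frac{2\pi}L(K_Ae_1+e_p),\qquad2\le p\le d,
\]
have length within $\frac12$ of $r_A$. Pass to a subsequence along which the $K_A$ are distinct.

For fixed $p$ and $n\in\Z^N\setminus\{0\}$, the functions $q\mapsto\exp(\ii\sum_in_ik_{A,p}\cdot q_i)$ are orthonormal with respect to normalised Lebesgue measure. Their Ces\`aro averages thus tend to zero almost everywhere along a common subsequence. By Weyl's criterion, for almost every $q$ and each $p$, every point of $(\R/2\pi\Z)^N$ is an accumulation point of $(k_{A,p}\cdot q_i)_{i\le N}$. Fix such a $q$.

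\emph{Step 2: Orthogonal vectors vanish.} Suppose that $w\in(\R^d)^N$ is orthogonal to all $\nabla\Psi_u(q)$. The Fourier series of $\psi_u$ is $L^{1-d}\sum_{k\cdot u=0}\hat\varphi(|k|)\e^{\ii k\cdot x}$, with $k\in(2\pi/L)\Z^d$. So for every direction $u$,
\[
\sum_{k\cdot u=0}\hat\varphi(|k|)\sum_i(w_i\cdot k)\sin(k\cdot q_i)=0 .
\]
Take $u_p=-K_A$, and $u_j=M^j$ for $j\notin\{1,p\}$, and let the integer $M$ tend to infinity. All multiples of $k=k_{A,p}$ are orthogonal to $u$, while any other fixed lattice vector eventually is not. Dominated convergence gives
\[
\sum_{m\ge1}m\,\hat\varphi(m|k|)\sum_i(w_i\cdot k)\sin(mk\cdot q_i)=0 .
\]
By \eqref{eq:dominate},
\begin{equation}\label{eq:almost}
\Big|\sum_i(w_i\cdot k)\sin(k\cdot q_i)\Big|\le2\sum_{m\ge2}m^{1-A}\sum_i|w_i\cdot k| .
\end{equation}
Divide by $K_A$ and let $A\to\infty$. By Step~1, $\sum_iw_{i,1}\sin\theta_i=0$ for all angles $\theta_i$, so all $w_{i,1}$ vanish. Now $w_i\cdot k=(2\pi/L)w_{i,p}$, and the same limit in \eqref{eq:almost}, without the division, shows that all $w_{i,p}$ vanish. Hence $w=0$.
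\end{proof}

\subsection{Proof of Lemma~\ref{lem:control}}
By Lemma~\ref{lem:span}, there are points $(q,v)\in O$ and $(q',v')\in O'$ and a finite set $J$ such that the vectors $\nabla\Psi_u$, $u\in J$, span $(\R^d)^N$ both at $q$ and at $q'$.

Fix $\delta$, and let $S_t$ be the flow of \eqref{eq:cell} with $g_u\equiv\delta$. It preserves Lebesgue measure and has compact energy sublevel sets, so almost every point is recurrent. Call a homeomorphism $G$ of $X$ \emph{realisable at cost $c$} if the following holds. For every non-empty open $B\subset X$ there are arbitrarily large $T$, controls $\alpha\in C_c^\infty((0,T);\R^J)$ with $\|\alpha\|_{H^1}\le c$, and solutions of \eqref{eq:cell} with $g_u=\delta+\alpha_u$ that lead from $B$ to $G(B)$ in time $T$. Call $G$ \emph{free} if it is realisable at every positive cost.

\emph{Step 1: Rules.}
\begin{enumerate}[label=(\alph*)]
\item Every $S_t$, $t\in\R$, is realisable at cost $0$. This is Poincar\'e recurrence for the set $S_t(B)$.
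\item If $G,G'$ are realisable at costs $c,c'$, then $G'\circ G$ is realisable at cost $(c^2+c'^2)^{1/2}$. Indeed, the points of $G(B)$ reached from $B$ under the first control form a non-empty open set. Apply the second realisation to this set and concatenate the controls.
\item The end-point map of \eqref{eq:cell} for a control $\alpha$ is realisable at cost $\|\alpha\|_{H^1}$. Precede it by the realisation of $S_0$ from (a).
\item If $G_n\to G$ pointwise, and $G_n$ is realisable at cost $c_n\to0$, then $G$ is free. Indeed, $B\cap G_n^{-1}(G(B))$ is open and non-empty for large $n$.
\end{enumerate}

\emph{Step 2: Kicks are free.} For $b\in\R^J$, let $Y$ be the vector field $(0,-\sum_ub_u\nabla\Psi_u)$. Its time-one map is the kick
\[
K_b(q,v)=\Big(q,\,v-\sum_ub_u\nabla\Psi_u(q)\Big).
\]
Fix $\beta\in C_c^\infty((0,1))$ with $\beta\ge0$ and $\int\beta=1$. Put $\tau=n^{-1/4}$, and let $C_n$ be the time-$\tau$ map for the control $\alpha(t)=b\,\beta(t/\tau)/(n\tau)$. The $H^1$ norm of this control is $O(n^{-1}\tau^{-3/2})$. By (a)--(c), the map $G_n\coloneqq(S_{-\tau}\circ C_n)^n$ is realisable at cost $O(n^{-1/2}\tau^{-3/2})=O(n^{-1/8})$.

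If $z(t)$ is a controlled solution, then $\tilde z(t)=S_{-t}z(t)$ satisfies
\[
\dot{\tilde z}=\frac{\beta(t/\tau)}{n\tau}\,(S_t^*Y)(\tilde z).
\]
So $G_n$ is the end-point map of an equation whose right-hand side is a non-negative weight of total integral one, multiplied by vector fields $S_t^*Y$ with $t\in[0,\tau]$. These fields converge locally uniformly to the Lipschitz field $Y$. By Gronwall's inequality $G_n\to K_b$ pointwise, and (d) shows that $K_b$ is free.

\emph{Step 3: Two kicks and a flight.} Lift $q$ and $q'$ to $(\R^d)^N$ and let $t>0$ be small. Choose $b$ with $K_b(q,v)=(q,(q'-q)/t)$. The forces are bounded, so $S_tK_b(q,v)$ has position $q''=q'+O(t^2)$. For small $t$, the point $(q'',v')$ lies in $O'$ and the vectors $\nabla\Psi_u(q'')$ still span. Hence there is $b'$ such that $G=K_{b'}S_tK_b$ maps $(q,v)$ to $(q'',v')$. The map $G$ is free. Realising it on $B=O\cap G^{-1}(O')$ proves the lemma.\qed

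\subsection{Proof of Lemma~\ref{lem:average}}
Constants below may depend on everything except $W$ and the particle considered. Write $\bar q_p,\bar v_p$ for the position and velocity of a model path, and $\bar F_p$ for the force exerted on it by all model paths. We show that
\begin{equation}\label{eq:residual}
r_p(t)\coloneqq\bar v_p(t)-\bar v_p(0)-\int_0^t\bar F_p(t')\dd t'=o(1),
\end{equation}
uniformly in $p$ and $t\le T$. The functions $q_i(t;s)$ are smooth and $1$-periodic in $s$. In particular, a bulk particle stays at bounded distance from its lattice point $a$.

\emph{Step 1: Forces from the bulk.} The bulk particles near a point $x$ have parameter $a_1/W=x_1/W+O(1/W)$. So the bulk exerts at $x$ the force $P(x,t,x_1/W)+O(1/W)$, where
\[
P(x,t,s)\coloneqq-\sum_i\big(\nabla\Phi(x-q_i(t;s))+\nabla\Phi(x+q_i(t;s))\big).
\]
On the bulk particle $a\pm q_i$ this force is $\mp\nabla_{q_i}U+O(1/W)$, as required by \eqref{eq:cell}.

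The field $P$ is odd and $L$-periodic in $x$. Hence $y\mapsto P(yu,t,s)$ is $L$-periodic with mean zero. Along the beam path \eqref{eq:beam}, the variable $y=y_l+\sigma Wt$ is fast, while $s=y/W$ moves at the bounded speed $\sigma$. One integration by parts shows that the time integral of this force is $O(1/W)$.

\emph{Step 2: Forces from a beam on the bulk.} Let $R(x)=-\sum_{\lambda\in\Lambda}\nabla\varphi(x-\lambda)$. This field is odd and $\Lambda$-periodic, it vanishes for $|x_1|\ge1$, and $\int_\R R(x-yu)\dd y=-\nabla\psi_u(x)$. A beam $(u,\sigma,\kappa)$ exerts at $x$ the force $\sum_lR(x-(y_l+\sigma Wt)u)$.

Let $x(t)$ be a bulk path with parameter $s=a_1/W$. The $l$th term acts during a time interval of length $O(1/W)$ around the time $t_l$ at which $y_l+\sigma Wt_l=x_1(t_l)$. It transfers the momentum
\[
-\frac{\nabla\psi_u(x(t_l))}{|\sigma|W}+O(W^{-2}).
\]
We have $y_l/W=s-\sigma t_l+O(1/W)$. Consecutive times $t_l$ thus differ by $(1+O(1/W))/(|\sigma|W\kappa(s-\sigma t_l))$. The momentum transferred up to time $t$ is therefore a Riemann sum, equal to
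\[
-\int_0^t\kappa(s-\sigma t')\nabla\psi_u(x(t'))\dd t'+O(1/W).
\]
Summing over the beams gives the last term of \eqref{eq:cell}. With Step~1, and since $\psi_u$ is even, this proves \eqref{eq:residual} for the bulk.

\emph{Step 3: Forces between beams.} Model paths of the same beam do not interact. Consider a path $(y'+\sigma'Wt)u'$ of another beam, so that $\sigma'\ne\sigma$. Its first coordinate meets that of the $l$th path of $(u,\sigma,\kappa)$ at the value
\[
Y_l=\frac{\sigma'y_l-\sigma y'}{\sigma'-\sigma}.
\]
The encounter lasts a time $O(1/W)$ and transfers the momentum $I(Y_l)/W$, where
\[
I(Y)\coloneqq\int_\R R\big(Y(u'-u)+\tau(\sigma'u'-\sigma u)\big)\dd\tau .
\]
The function $I$ is smooth and odd. It is $L$-periodic because $u'-u\in\{0\}\times\Z^{d-1}$. So it has an absolutely convergent Fourier series without constant term. The encounters up to time $t$ correspond to an interval of $O(W)$ indices, and the incomplete ones contribute $O(1/W)$. As $\sigma'\ne0$, it suffices to show, for each fixed $\xi\ne0$, that
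\begin{equation}\label{eq:expsum}
\sum_l\e^{\ii\xi y_l}=o(W),
\end{equation}
uniformly over intervals of $O(W)$ indices.

Fix $M$ and cut the interval into blocks of length $M$. For $j<M$ we have $y_{l+j}=y_l+j/\kappa(y_l/W)+O(M^2/W)$. The block starting at $l$ therefore contributes at most $M\,\Theta_M(y_l/W)+O(M^3/W)$, where
\[
\Theta_M(s)\coloneqq\Big|\frac1M\sum_{j=0}^{M-1}\e^{\ii\xi j/\kappa(s)}\Big| .
\]
Summing over the blocks, the upper limit of $W^{-1}|\sum_l\e^{\ii\xi y_l}|$ as $W\to\infty$ is at most $C\int_0^1\Theta_M$, with $C$ independent of $M$. Since $\kappa$ is positive, analytic and non-constant, $\xi/\kappa(s)\in2\pi\Z$ for only finitely many $s\in[0,1]$. Hence $\int_0^1\Theta_M\to0$ as $M\to\infty$. This proves \eqref{eq:expsum} and, with Step~1, \eqref{eq:residual} for the beams.

\emph{Step 4: Comparison.} Let $x_p=q_p-\bar q_p$, where $q_p$ is the true solution and $F_p$ the true force. Then
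\[
x_p(0)=0,\qquad\dot x_p(t)=\int_0^t(F_p-\bar F_p)\dd t'-r_p(t).
\]
A ball of radius $3$ contains a bounded number of model particles at any time $t\le T$. As long as $\max_p|x_p|\le1$, it follows that $|F_p-\bar F_p|\le C\max_{p'}|x_{p'}|$. Gronwall's inequality and \eqref{eq:residual} give $\max_p(|x_p|+|\dot x_p|)=o(1)$ on $[0,T]$.\qed

\section{Proof of generic well-posedness}\label{sec:wp}

\subsection{Limits of solutions}
We view a family $\Gamma$ of paths as a counting measure on $C^1([0,\infty);\R^d)$ that has finitely many paths starting in each bounded set. As in Section~\ref{sec:setting}, these measures form a Polish space. Weak convergence of their laws, written $\Rightarrow$, is tested by Laplace functionals. Here one uses bounded Lipschitz functions of a path on a finite time interval that vanish unless the path starts in a fixed bounded set.

Let $\Gamma$ be translation invariant in law, and let $h(i)$ be a translation-covariant quantity attached to its particles. Write $\av h$ for the expected sum of $h(i)$ over the particles that start in $[0,1)^d$. Translation invariance and Fubini's theorem give the mass transport identities
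\begin{equation}\label{eq:mt}
\mathbb E\sum_{i\colon q_i(t)\in B}h(i)=|B|\av h,\qquad\Big\langle\sum_jm(\cdot,j)\Big\rangle=\Big\langle\sum_jm(j,\cdot)\Big\rangle
\end{equation}
for non-negative covariant $h$ and $m$. In particular, the intensity does not depend on time. Let $A,A'$ be covariant sets of particles, and suppose that at time $t$ no unit ball contains more than $K$ particles of $A$. Then
\begin{equation}\label{eq:mt2}
\big\langle\one_A(i)\,\#\{j\in A'\colon|q_j(t)-q_i(t)|\le1\}\big\rangle\le K\av{\one_{A'}}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\Gamma_n\Rightarrow\Gamma$ be translation invariant, all with intensity $\rho$. Then the laws of their configurations at any fixed time converge. If the $\Gamma_n$ are solutions, so is $\Gamma$.
\end{lemma}

\begin{proof}
Since the intensities agree, the particle numbers in bounded sets at time zero are uniformly integrable. Hence $\av h_n\to\av h$ for bounded continuous covariant $h$.

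Fix $T$, and let $A_R$ be the set of particles that move more than $R$ from their starting point during $[0,T]$. Then $\sup_n\av{\one_{A_R}}_n\to0$ as $R\to\infty$. Let $\theta_R\in[0,1]$ be a continuous covariant function of a path that equals $1$ off $A_R$ and $0$ on $A_{2R}$. For a test function $f$ and $t\le T$, the sum $\sum_i\theta_R(i)f(q_i(t),v_i(t))$ is continuous in $\Gamma$. By \eqref{eq:mt}, omitting $\theta_R$ changes it by $O(\av{\one_{A_R}}_n)$ in mean. This proves the first claim.

Call a particle \emph{tame} if it is not in $A_{R_0}$ and at most $K$ particles start within distance $2R_0+2$ of it. At any time $t\le T$, a unit ball contains at most $K$ tame particles. Choosing $R_0$ and then $K$ large makes the intensity of the other particles small, uniformly in $n$ and for $\Gamma$. By \eqref{eq:mt2}, with $A'$ the set of all particles, the force on each particle of $\Gamma$ is almost surely absolutely summable and integrable on $[0,T]$.

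Now consider the bounded continuous quantity
\[
h_R(i)\coloneqq1\wedge\sup_{t\le T}\Big|v_i(t)-v_i(0)+\int_0^t\sum_j\theta_R(j)\nabla\varphi(q_i-q_j)\dd t'\Big| .
\]
For the solutions $\Gamma_n$, \eqref{eq:mt2} with $A'=A_R$ gives
\[
\av{h_R}_n\le\av{\one_{\text{not tame}}}_n+\|\nabla\varphi\|_\infty KT\av{\one_{A_R}}_n .
\]
So $\sup_n\av{h_R}_n\to0$ as $R\to\infty$, and therefore $\av{h_R}\to0$. By dominated convergence, $\Gamma$ satisfies \eqref{eq:newton} on $[0,T]$.
\end{proof}

\subsection{Stability of periodic solutions}
For a periodic configuration $\omega$, let $\Gamma^\omega$ be a uniformly random translate of its periodic solution.

\begin{lemma}\label{lem:stable}
Let $\omega$ be periodic with density $\rho$. If $\Gamma_n$ are solutions whose initial laws lie in $\mathcal P_\rho$ and converge to $\nu^\omega$, then $\Gamma_n\Rightarrow\Gamma^\omega$.
\end{lemma}

\begin{proof}
Fix $T$. Suppose that during $[0,T]$ the particles of the periodic solution move at most $D$, and that at most $K$ of them lie in any ball of radius $3$. Constants $C$ depend only on $\omega$, $\varphi$ and $T$.

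\emph{Step 1: Matching.} Let $\theta\in(0,1)$ be small and $R$ large. Tile $\R^d$ by equal boxes that consist of whole period cells and have sides at least $R$. Shift the tiling uniformly at random, independently of $\Gamma_n$. The \emph{core} of a tile is the set of its points at distance more than $D+2$ from its boundary.

Call a tile \emph{good} if there is a translate of $\omega$ whose particles in the core can be matched to distinct initial particles of $\Gamma_n$, with errors at most $\theta$ in position plus velocity. In each good tile, choose the translate and the matching by a measurable covariant rule, breaking ties at random. For a matched particle $i$, let $\bar q_i,\bar v_i$ describe its partner in the translated periodic solution.

The defining condition holds in a neighbourhood of the compact set of translates of $\omega$. So a tile is good with probability tending to one. Since $\Gamma_n$ has intensity exactly $\rho$, the intensity $\beta$ of its unmatched particles is at most $C/R+o(1)$ as $n\to\infty$.

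\emph{Step 2: Propagation.} For matched $i$ put
\[
\varepsilon_i(t)\coloneqq1\wedge\sup_{t'\le t}\big(|q_i(t')-\bar q_i(t')|+|v_i(t')-\bar v_i(t')|\big).
\]
Let $\Delta(t)$ be the mean $\av{\varepsilon(t)}$, taken over the matched particles. Call $i$ \emph{faithful} at time $t$ if it is matched and $\varepsilon_i(t)<1$. The other particles have intensity at most $\beta+\Delta(t)$. Faithful particles of different tiles are more than $2$ apart, so a unit ball contains at most $K$ faithful particles.

For faithful $i$, the difference between the force on $i$ and the force on its partner is at most $C$ times the sum of three terms:
\begin{enumerate}[label=(\roman*)]
\item the sum of $\varepsilon_i+\varepsilon_j$ over the matched $j$ of the same tile with $|\bar q_i-\bar q_j|\le3$;
\item the number of unfaithful particles within distance $1$ of $q_i$;
\item the indicator that the partner of $i$ starts within $3D+3$ of the boundary of its tile.
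\end{enumerate}
The last term accounts for periodic neighbours that start outside the core. By \eqref{eq:mt} and \eqref{eq:mt2}, the three terms have means at most $2K\Delta$, $K(\beta+\Delta)$ and $C/R$. The function $\varepsilon_i$ grows only while $i$ is faithful, so
\[
\Delta(t)\le\rho\theta+C\int_0^t\big(\Delta(t')+\beta+1/R\big)\dd t' .
\]
Gronwall's inequality gives $\Delta(T)\le C(\theta+1/R)+o(1)$.

\emph{Step 3: Laplace functionals.} Let $f$ be a test function of a path on $[0,T]$. By translation invariance, $\mathbb E\,\e^{-\Gamma_n(f)}$ equals the expected average of the translates of $\e^{-\Gamma_n(f)}$ over the tile that contains the origin. On a good tile, replace $\Gamma_n$ in this average by the chosen translate of the periodic solution. As in \eqref{eq:dbar}, the expected error is at most a constant depending on $f$ times $\Delta(T)+\beta+1/R$. The tile consists of whole period cells, so the new average is exactly $\mathbb E\,\e^{-\Gamma^\omega(f)}$. Let $n\to\infty$, and then $\theta\to0$ and $R\to\infty$.
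\end{proof}

\subsection{Proof of Proposition~\ref{prop:wp}}
Fix a metric on $\mathcal P_\rho$ and a complete metric for the weak convergence of laws of path families. Let $\omega$ be periodic with density $\rho$, and let $m\in\mathbb N$. By Lemma~\ref{lem:stable}, $\nu^\omega$ has an open neighbourhood $\mathcal N_m(\omega)$ of diameter less than $1/m$ such that every solution starting in it is within $1/m$ of $\Gamma^\omega$ in law. Put
\[
\mathcal D\coloneqq\bigcap_{m\in\mathbb N}\bigcup_\omega\mathcal N_m(\omega).
\]
This is a $G_\delta$ set, and it contains all periodic laws of density $\rho$.

Let $\nu\in\mathcal D$, and choose $\omega^m$ with $\nu\in\mathcal N_m(\omega^m)$. Then $\nu^{\omega^n}\to\nu$. So for each $m$, the law $\nu^{\omega^n}$ lies in $\mathcal N_m(\omega^m)$ for all large $n$. The laws of $\Gamma^{\omega^n}$ thus form a Cauchy sequence. Their limit is translation invariant with initial law $\nu$, and it is a solution by Lemma~\ref{lem:limit}.

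Any two solutions starting in $\mathcal N_m(\omega^m)$ are within $2/m$ of each other in law. This gives uniqueness, and also the continuous dependence of the solution on $\nu\in\mathcal D$. By Lemma~\ref{lem:limit}, $\nu\mapsto\nu_t$ is continuous. Finally, the unique solution from $\nu^\omega$ is $\Gamma^\omega$.\qed

\begin{thebibliography}{CMP00}

\bibitem[Bj\"o26]{Bjo26} M.~Bj\"orklund, \emph{Generic point processes are intermittently hyperuniform and maximally rigid}, arXiv:2611.01975 (2026).

\bibitem[Boa54]{Boa54} R.~P. Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem[Bon81]{Bon81} B.~Bonnard, \emph{Contr\^olabilit\'e des syst\`emes non lin\'eaires}, C. R. Acad. Sci. Paris \textbf{292} (1981), 535--537.

\bibitem[CMP00]{CMP00} E.~Caglioti, C.~Marchioro and M.~Pulvirenti, \emph{Non-equilibrium dynamics of three-dimensional infinite particle systems}, Comm. Math. Phys. \textbf{215} (2000), 25--43.

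\bibitem[DKS03]{DKS03} T.~V. Dudnikova, A.~I. Komech and H.~Spohn, \emph{On the convergence to statistical equilibrium for harmonic crystals}, J. Math. Phys. \textbf{44} (2003), 2596--2620.

\bibitem[Dob79]{Dob79} R.~L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. \textbf{13} (1979), 115--123.

\bibitem[DSS89]{DSS89} R.~L. Dobrushin, Ya.~G. Sinai and Yu.~M. Sukhov, \emph{Dynamical systems of statistical mechanics}, in: Dynamical Systems II, Encyclopaedia Math. Sci. 2, Springer, 1989.

\bibitem[FD77]{FD77} J.~Fritz and R.~L. Dobrushin, \emph{Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction}, Comm. Math. Phys. \textbf{57} (1977), 67--81.

\bibitem[Gal26]{Gal26} L.~Galeati, \emph{The 2D Euler equations are well-posed for generic initial data in $L^2$}, arXiv:2604.14100 (2026).

\bibitem[Gla03]{Gla03} O.~Glass, \emph{On the controllability of the Vlasov--Poisson system}, J. Differential Equations \textbf{195} (2003), 332--379.

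\bibitem[Kal17]{Kal17} O.~Kallenberg, \emph{Random measures, theory and applications}, Springer, 2017.

\bibitem[KS26]{KS26} J.~K\"oppl and Y.~Steenbeck, \emph{Generic non-convergence of low-temperature Ising Glauber dynamics on $\Z^2$}, arXiv preprint (2026).

\bibitem[Lan68]{Lan68} O.~E. Lanford III, \emph{The classical mechanics of one-dimensional systems of infinitely many particles. I. An existence theorem}, Comm. Math. Phys. \textbf{9} (1968), 176--191.

\bibitem[Lio98]{Lio98} P.-L. Lions, \emph{Sur les \'equations diff\'erentielles ordinaires et les \'equations de transport}, C. R. Acad. Sci. Paris \textbf{326} (1998), 833--838.

\bibitem[Lob74]{Lob74} C.~Lobry, \emph{Controllability of nonlinear systems on compact manifolds}, SIAM J. Control \textbf{12} (1974), 1--4.

\bibitem[OU41]{OU41} J.~C. Oxtoby and S.~M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. \textbf{42} (1941), 874--920.

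\bibitem[Sim13]{Sim13} N.~Sim\'anyi, \emph{Singularities and non-hyperbolic manifolds do not coincide}, Nonlinearity \textbf{26} (2013), 1703--1717.

\bibitem[Sim84]{Sim84} B.~Simon, \emph{Fifteen problems in mathematical physics}, in: Perspectives in Mathematics, Birkh\"auser, 1984, 423--454.

\bibitem[Spo91]{Spo91} H.~Spohn, \emph{Large scale dynamics of interacting particles}, Springer, 1991.

\bibitem[Yoc92]{Yoc92} J.-C. Yoccoz, \emph{Travaux de Herman sur les tores invariants}, Ast\'erisque \textbf{206} (1992), 311--344.

\end{thebibliography}

\end{document}
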